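\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xcolor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Pos}{\mathit{Pos}}
\newcommand{\FPos}{\mathit{FPos}}
\newcommand{\Var}{\mathit{Var}}
\newcommand{\Ent}{\mathit{Ent}}
\newcommand{\hgt}{\mathit{ht}}
\newcommand{\sy}[1]{\mathsf{#1}}
\newcommand{\pto}{\mathrel{{\ooalign{$\longrightarrow$\cr\hidewidth$\shortparallel$\hidewidth\cr}}}}
\newcommand{\cto}{\Rrightarrow}
\newcommand{\cp}[3]{\langle #1,#2\rangle_{#3}}
\newcommand{\runin}[1]{\medskip\noindent\textit{#1.}}
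\newcommand{\commentbox}[1]{\par\medskip\noindent\colorbox{black!8}{\parbox{0.97\textwidth}{\emph{Comment:} #1}}\par\medskip}

\title{Proving Confluence of Reverse Parallel Closed Systems\\ via Cascades}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A left-linear term rewriting system is confluent if, in every critical pair, the
inner reduct reaches the outer reduct by a parallel step. L\'evy asked in 1991
whether the direction of this step may be reversed (RTA Open Problem~13). We show
that it may, unless a pair arising below the root is closed by rewriting strictly
inside the result of the inner step. Even that is allowed when the inner rule lies
outside a distinguished set of closing rules. Overlays may be closed at any depth,
and no termination or right-linearity assumption is made. The result follows from a
commutation theorem, and contains both the upside-parallel-closed and the
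outside-closed criterion of Oyamaguchi and Ohta. We also show that Toyama's
relaxation for overlays becomes unsound when the direction is reversed. The
unrestricted form of L\'evy's problem remains open.
\end{abstract}

\section{Introduction}\label{sec:intro}

A confluent rewriting system gives each term at most one result, whatever the order
of evaluation. For terminating systems, confluence amounts to joinability of the
critical pairs. Without termination, one must also restrict \emph{how} the pairs are
joined.

Let $t$ and $s$ be the results of the inner and the outer step of a critical peak.
Huet~\cite{huet} proved that a left-linear system is confluent if $t$ always reduces
to $s$ by a parallel step, written $t \pto s$. In Problem~13 of the RTA
list~\cite{rta}, L\'evy asks whether any of the following can take the place of that
condition:
\begin{enumerate}
\item[(Q1)] $s \pto t$ for every critical pair;
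\item[(Q2)] $s \to^= t$ for every critical pair;
\item[(Q3)] $s \to^= t$ or $t \to^= s$ for every critical pair.
\end{enumerate}
We call a system satisfying (Q1) \emph{reverse parallel closed}. Oyamaguchi and
Ohta~\cite{oo97,oo04} proved confluence in two cases. In the first, the closing step
is parallel, but none of its positions is longer than the position of the overlap. In
the second, it may be anywhere except strictly below the overlap, but must be a
single step.

\runin{Aims}
We aim to confine the difficulty of L\'evy's problem to one kind of closing step. Our
criterion places no bound on the number or the depth of the closing steps. It
restricts only those that lie strictly below an overlap which is itself not at the
root. We do \emph{not} settle (Q1)--(Q3) in full; Appendix~\ref{app:limit} gives a
system on which our method fails.

\runin{Why cascades}
Huet's proof shows that a parallel step remains a parallel step when it is moved past
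another one. In the reverse direction this is false, even for ground systems. What
survives is the order of the steps: they can still be performed from the root
downwards. We call such reductions \emph{cascades}. The technical work consists in
rebuilding a cascade from pieces of several closing steps, and in bounding its height
tightly enough for an induction.

\runin{Structure}
After fixing notation (\S\,\ref{sec:prelim}), we state the criterion and derive its
consequences (\S\,\ref{sec:criterion}). We then prove it (\S\,\ref{sec:proof}) and
show that its condition on overlays cannot be weakened as in Toyama's theorem
(\S\,\ref{sec:overlays}). Related work, open directions and conclusions follow
(\S\S\,\ref{sec:related}--\ref{sec:conclusion}).

\subsection{Motivating Example}

\begin{example}\label{ex:running}
Let $\RR_0$ consist of the following rules.
\[
\begin{array}{rrcl@{\qquad\qquad}rrcl}
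(1) & \sy{d}(x) & \to & \sy{d}(\sy{f}(x,x)) &
(5) & \sy{f}(\sy{b},\sy{b}) & \to & \sy{c} \\
(2) & \sy{a}(x) & \to & \sy{g}(\sy{d}(\sy{f}(x,x))) &
(6) & \sy{c} & \to & \sy{f}(\sy{e},\sy{b}) \\
(3) & \sy{k}(\sy{a}(x)) & \to & \sy{k}(\sy{g}(\sy{d}(x))) &
(7) & \sy{c} & \to & \sy{f}(\sy{b},\sy{e}) \\
(4) & \sy{f}(x,y) & \to & \sy{f}(y,x) &
(8) & \sy{b} & \to & \sy{e}
\end{array}
\]
This system is left-linear, duplicating and non-terminating, and it satisfies (Q3).
Two of its peaks are instructive.

First, $\sy{f}(\sy{b},\sy{b})$ reduces to $\sy{c}$, and by a parallel step to
$\sy{f}(\sy{e},\sy{e})$. The latter term reduces only to itself. From $\sy{c}$ it is
reached in two steps, the first of which creates the redex of the second. So neither a
parallel step nor a development from $\sy{c}$ closes this peak, and the criteria
of~\cite{huet,toyama,oostrom,gramlich,okui} do not apply.

Second, rules (3) and (2) overlap at position $1$. The pair is closed by
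$\sy{k}(\sy{g}(\sy{d}(x))) \to \sy{k}(\sy{g}(\sy{d}(\sy{f}(x,x))))$ at position
$1{\cdot}1$, strictly below the overlap, which is excluded in~\cite{oo04}. Every way of
joining this pair uses rule (1), which is duplicating and non-terminating. Hence the
critical-pair-closing criterion of~\cite{hnoo} does not apply either.

Confluence of $\RR_0$ follows from our criterion (Ex.~\ref{ex:check}).
\end{example}

\subsection{Practical Use}

For finite systems the criterion is decidable: there are finitely many critical
pairs, each term has finitely many parallel reducts, and the only further choice is a
subset of the rules. No termination prover is involved. Since the criterion is stated
for commutation of two systems, it can also be used to combine two confluent systems
into a confluent union.

\section{Preliminaries}\label{sec:prelim}

We use the standard notions of first-order rewriting~\cite{bn}.

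\runin{Terms and positions}
We write $\Pos(u)$ for the positions of a term $u$, $\FPos(u)$ for those carrying a
function symbol, and $|u|$ for the size of $u$. The root position is $\epsilon$, and
$p \leq q$ means that $p$ is a prefix of $q$. If $p < q$, then $p$ is \emph{strictly
above} $q$ and $q$ is \emph{strictly below} $p$. Incomparable positions are
\emph{parallel}.

\runin{Rules and steps}
A \emph{term rewriting system} (TRS) is a possibly infinite set of rules $\ell \to r$,
where $\ell$ is not a variable and $\Var(r) \subseteq \Var(\ell)$. It is
\emph{left-linear} if no left-hand side contains a variable twice. We write
$u \to^p_\RR v$ for an $\RR$-step at position $p$, and $\to^=$ for the reflexive
closure of $\to$. Two TRSs $\RR$ and $\cS$ \emph{commute} if, whenever
$u \to_\RR^* v$ and $u \to_\cS^* w$, some $v'$ satisfies $v \to_\cS^* v'$ and
$w \to_\RR^* v'$. A TRS is \emph{confluent} if it commutes with itself.

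A \emph{parallel step} $u \pto^W_\RR v$ contracts $\RR$-redexes at a possibly empty
set $W$ of pairwise parallel positions. Note that
$W \subseteq \Pos(u) \cap \Pos(v)$, and that substitution instances of a parallel step
use the same positions and rules. We use two standard facts.
\begin{enumerate}
\item[(F1)] Let $u \pto^W v$, and let $o \in \Pos(v)$ have no position of $W$ strictly
above it. Then $o \in \Pos(u)$, and the steps at or below $o$ form a parallel step
$u|_o \pto v|_o$. If also $o \notin W$, then $u$ and $v$ have the same symbol at $o$.
\item[(F2)] Let $\ell \to r$ be left-linear, and let $\ell\sigma \pto^W w$ with
$W \cap \FPos(\ell) = \emptyset$. Then $w = \ell\tau$ for some $\tau$ with
$r\sigma \pto r\tau$.
\end{enumerate}

\runin{Critical pairs}
The two components of a critical pair play different roles here, so pairs are ordered.

\begin{definition}
Let $\beta\colon \ell \to r$ and $\alpha\colon \ell' \to r'$ be rules, renamed apart.
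Let $p \in \FPos(\ell)$, and let $\mu$ be a most general unifier of $\ell|_p$ and
$\ell'$ that involves only variables of these two terms. Put $t = \ell\mu[r'\mu]_p$
and $s = r\mu$. Then $\cp{t}{s}{p}$ is a \emph{critical pair} with \emph{outer rule}
$\beta$ and \emph{inner rule} $\alpha$. It is an \emph{overlay} if $p = \epsilon$, and
an \emph{inner pair} otherwise.
\end{definition}

Two rules that overlap at the root thus give two overlays, one for each order.

\begin{lemma}\label{lem:instance}
Let $\beta\colon \ell \to r$ be left-linear, and let $\ell\sigma \to^p u'$ by a rule
$\alpha$, with $p \in \FPos(\ell)$. Then there are a critical pair $\cp{t}{s}{p}$ with
outer rule $\beta$ and inner rule $\alpha$, and a substitution $\theta$, such that
$u' = t\theta$ and $r\sigma = s\theta$. Moreover, $t|_q$ is a variable for every
variable position $q$ of $\ell$ that is parallel to $p$.
\end{lemma}

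\begin{proof}
We have $\ell|_p\sigma = \ell'\sigma'$ for some $\sigma'$. As the rules are renamed
apart, $\sigma$ and $\sigma'$ combine into a unifier of $\ell|_p$ and $\ell'$. It
factors as $\mu$ followed by some $\theta$, which gives the first claim. By linearity,
the variable $\ell|_q$ occurs in neither $\ell|_p$ nor $\ell'$, so $\mu$ does not
change it.
\end{proof}

\section{Closing Critical Pairs over a Set of Pivots}\label{sec:criterion}

We first give the criterion (\S\,\ref{sub:closed}) and then specialize it to L\'evy's
questions (\S\,\ref{sub:consequences}).

\subsection{The Criterion}\label{sub:closed}

The criterion is parametrized by a set $\PP$ of rules, called \emph{pivots}. In the
proof, these are the rules whose result may be rewritten further within one cascade.

\begin{definition}\label{def:closed}
Let $\RR$ and $\cS$ be left-linear TRSs, and let $\PP \subseteq \RR$. The pair
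$(\RR,\cS)$ is \emph{closed over} $\PP$ if the following two conditions hold.
\begin{enumerate}
\item[(O)] Every critical pair $\cp{t}{s}{p}$ with outer rule $\beta \in \RR$ and
inner rule in $\cS$ satisfies one of:
  \begin{enumerate}
  \item[(O1)] $s \pto_\cS t$;
  \item[(O2)] $t \to^\epsilon_\PP s$;
  \item[(O3)] $t \pto_\RR s$ and $\beta \notin \PP$.
  \end{enumerate}
\item[(I)] Every inner pair $\cp{t}{s}{p}$ with outer rule in $\cS$ and inner rule
$\alpha \in \RR$ satisfies one of:
  \begin{enumerate}
  \item[(I1)] $t \to_\cS s$;
  \item[(I2)] $s \pto^W_\RR t$, where each step that is not strictly below $p$ uses a
  rule of $\PP$, and where $W$ has no position strictly below $p$ if
  $\alpha \in \PP$.
  \end{enumerate}
\end{enumerate}
\end{definition}

A pair with $s = t$ satisfies (O1) and (I2) by the empty parallel step. Our main
result is the following; its proof takes up \S\,\ref{sec:proof}.

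\begin{theorem}\label{thm:main}
If $(\RR,\cS)$ is closed over some $\PP \subseteq \RR$, then $\RR$ and $\cS$ commute.
In particular, $\RR$ is confluent if $(\RR,\RR)$ is closed over some
$\PP \subseteq \RR$.
\end{theorem}

\begin{example}\label{ex:check}
For $\RR_0$, choose $\PP = \{(5),(6),(7)\}$. The critical pairs with $s \neq t$ are:
\[
\begin{array}{ccclll}
\text{outer} & \text{inner} & p & t & s & \text{closed by} \\ \hline
(3) & (2) & 1 & \sy{k}(\sy{g}(\sy{d}(\sy{f}(x,x)))) & \sy{k}(\sy{g}(\sy{d}(x)))
  & \text{(O1), (I2) with rule (1)} \\
(5) & (8) & 1 & \sy{f}(\sy{e},\sy{b}) & \sy{c} & \text{(O1), (I2) with rule (6)} \\
(5) & (8) & 2 & \sy{f}(\sy{b},\sy{e}) & \sy{c} & \text{(O1), (I2) with rule (7)} \\
(6) & (7) & \epsilon & \sy{f}(\sy{b},\sy{e}) & \sy{f}(\sy{e},\sy{b})
  & \text{(O1) with rule (4)} \\
(7) & (6) & \epsilon & \sy{f}(\sy{e},\sy{b}) & \sy{f}(\sy{b},\sy{e})
  & \text{(O1) with rule (4)} \\
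(4) & (5) & \epsilon & \sy{c} & \sy{f}(\sy{b},\sy{b}) & \text{(O1) with rule (5)} \\
(5) & (4) & \epsilon & \sy{f}(\sy{b},\sy{b}) & \sy{c} & \text{(O2) with rule (5)}
\end{array}
\]
The first pair is closed strictly below $p$, which is allowed because rule (2) is not
a pivot. By Thm.~\ref{thm:main}, $\RR_0$ is confluent.
\end{example}

\subsection{Consequences for L\'evy's Questions}\label{sub:consequences}

When every rule is a pivot, each critical pair can be checked on its own.

\begin{corollary}\label{cor:simple}
A left-linear TRS is confluent if each of its critical pairs $\cp{t}{s}{p}$ satisfies
one of:
\begin{enumerate}
\item[(a)] $p = \epsilon$ and $s \pto t$;
\item[(b)] $s \pto^W t$, and no position of $W$ is strictly below $p$;
\item[(c)] $t \to^\epsilon s$;
\item[(d)] $s \pto t$ and $t \to s$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $\PP = \cS = \RR$. Case (a) gives (O1), and (I) does not concern overlays. Case
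(b) gives (O1) and (I2), case (c) gives (O2) and (I1), and case (d) gives (O1) and
(I1).
\end{proof}

Cases (a) and (b) address (Q1) and (Q2), and the four cases together address (Q3).
Often the restriction in (b) holds for every possible closing step.

\begin{corollary}\label{cor:symbols}
Let $\RR$ be left-linear and reverse parallel closed. Suppose that there is no inner
pair $\cp{t}{s}{p}$ with $s \neq t$ in which $s$ and $t$ have the same function symbol
at every position $o \leq p$. Then $\RR$ is confluent. In particular, this holds if
every outer rule of an inner pair has the form $f(\dots) \to g(\dots)$ with
$f \neq g$.
\end{corollary}

\begin{proof}
Let $s \pto^W t$ close an inner pair with $s \neq t$. If $W$ has a position strictly
below $p$, then it has none at or above $p$. By (F1), $s$ and $t$ then have the same
function symbol at each $o \leq p$, contrary to the assumption. So (b) holds for inner
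pairs, and (a) holds for overlays. For the last claim, note that $t$ has root $f$ and
$s$ has root $g$.
\end{proof}

The commutation form of the theorem also yields a statement with no condition on
positions.

\begin{corollary}\label{cor:updown}
Let $\RR$ be left-linear and reverse parallel closed, with no right-hand side a
variable. Let $\succ$ be a strict order on function symbols. Let $\RR_\downarrow$
consist of the rules $f(\dots) \to g(\dots)$ of $\RR$ with $f \succ g$, and
$\RR_\uparrow$ of those with $g \succ f$. Then $\RR_\downarrow$ and $\RR_\uparrow$
commute.
\end{corollary}

\begin{proof}
We show that $(\RR_\downarrow,\RR_\uparrow)$ is closed over $\RR_\downarrow$. In a
pair considered by (O), the root of $t$ is greater than that of $s$; for overlays this
uses transitivity. The step $s \pto_\RR t$ must therefore be a root step with a rule
of $\RR_\uparrow$, so (O1) holds. In a pair considered by (I), the root of $s$ is
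greater than that of $t$. The closing step is then a root step with a rule of
$\RR_\downarrow$, so (I2) holds.
\end{proof}

\section{Soundness of the Criterion}\label{sec:proof}

Throughout this section, $(\RR,\cS)$ is closed over $\PP$. We define cascades
(\S\,\ref{sub:cascades}), treat the case where a root step overlaps a cascade
(\S\,\ref{sub:mixing}), and then move a cascade past an arbitrary parallel step
(\S\,\ref{sub:projection}).

\subsection{Cascades}\label{sub:cascades}

\begin{definition}
A \emph{cascade} $D\colon u \cto v$ is a finite derivation built from the following
clauses.
\begin{description}
\item[\normalfont\textsc{Var}.] $x \cto x$ for every variable $x$.
\item[\normalfont\textsc{Args}.] From $D_i\colon u_i \cto v_i$ for $1 \leq i \leq n$,
derive $f(u_1,\dots,u_n) \cto f(v_1,\dots,v_n)$.
\item[\normalfont\textsc{Root}.] From a root step $u \to^\epsilon u'$ with a rule
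$\rho \in \RR$ and a cascade $D_0\colon u' \cto v$, derive $u \cto v$. If
$\rho \notin \PP$, then $D_0$ must not use \textsc{Root}; in that case $v = u'$.
\end{description}
The \emph{size} $|D|$ is the number of uses of \textsc{Root}. The \emph{height}
$\hgt(D)$ is $0$ for \textsc{Var}, the maximum of the $\hgt(D_i)$ for \textsc{Args}
(or $0$ if $n = 0$), and $1 + \hgt(D_0)$ for \textsc{Root}.
\end{definition}

We also need to name the steps with which a cascade begins.

\begin{definition}
The set $\Ent(D)$ of \emph{entries} of $D\colon u \cto v$ is $\emptyset$ for
\textsc{Var}, $\{i \cdot q \mid q \in \Ent(D_i)\}$ for \textsc{Args}, and
$\{\epsilon\}$ for \textsc{Root}. Each entry $p$ corresponds to a use of
\textsc{Root}, and hence to a step $u \to^p_\RR u_p$, the \emph{entry step} at $p$.
Replacing that use of \textsc{Root} by its premise $D_0$ gives a cascade
$D/p\colon u_p \cto v$.
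\end{definition}

Entries are pairwise parallel, $|D/p| = |D| - 1$, and $\hgt(D/p) \leq \hgt(D)$. If no
entry is strictly above $o \in \Pos(u)$, then $D$ has a subderivation
$D|_o\colon u|_o \cto v|_o$, of height at most $\hgt(D)$. If moreover $o$ is not an
entry, then $u$ and $v$ have the same symbol at $o$.

\begin{example}
In $\RR_0$, the parallel step from $\sy{f}(\sy{b},\sy{b})$ to $\sy{f}(\sy{e},\sy{e})$
is a cascade of height $1$ with entries $1$ and $2$. The reduction
$\sy{c} \to \sy{f}(\sy{e},\sy{b}) \to \sy{f}(\sy{e},\sy{e})$ is a cascade of height
$2$ with entry $\epsilon$, since rule (6) is a pivot.
\end{example}

\begin{lemma}\label{lem:basic}
Cascades have the following properties.
\begin{enumerate}
\item[(a)] If $u \pto_\RR v$, then there is a cascade $u \cto v$ of height at most
$1$. If $u \cto v$, then $u \to_\RR^* v$.
\item[(b)] Let $\ell \to r$ be left-linear, and let $D\colon \ell\sigma \cto v$ have
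no entry in $\FPos(\ell)$. Then $v = \ell\tau$ for some $\tau$, and there is a cascade
$r\sigma \cto r\tau$ of height at most $\hgt(D)$.
\item[(c)] Let $w \pto^W_\PP u$ and $D\colon u \cto v$, where no position of $W$ is
strictly below an entry of $D$. Then there is a cascade $w \cto v$ of height at most
$\hgt(D) + 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate by structural induction.

For (b), $D$ uses \textsc{Args} at every position of $\FPos(\ell)$. Each
$x \in \Var(\ell)$ occurs at exactly one position $q$ of $\ell$, so we may put
$x\tau = v|_q$. Then $v = \ell\tau$ and $D|_q\colon x\sigma \cto x\tau$. Combine these
cascades by \textsc{Args} along $r$. Copying a cascade does not increase the height.

For (c), use induction on $u$. If $W = \emptyset$, take $D$. If $W = \{\epsilon\}$,
apply \textsc{Root}, which is allowed as the step uses a pivot. Otherwise $W$ has a
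position strictly below $\epsilon$, so $\epsilon$ is not an entry. Then $D$ ends with
\textsc{Args}, and $w$ has the same root symbol as $u$. Apply the induction hypothesis
to each argument and combine the results by \textsc{Args}.
\end{proof}

\subsection{Combining Closing Steps}\label{sub:mixing}

Suppose that a root step $u \to_\cS w$ overlaps the entry step at $p$ of
$D\colon u \cto v$. Condition (I2) gives $w \pto u_p$, and $D/p$ continues to $v$.
This reduction need not be a cascade, because the closing step may rewrite below
\emph{another} entry. It can happen that every choice of $p$ has this defect.

\begin{example}\label{ex:mixing}
Take the rules
$\sy{f}(\sy{h}(\sy{a}),\sy{h}(\sy{a})) \to \sy{f}(\sy{h}(\sy{e}),\sy{h}(\sy{e}))$,
$\sy{h}(\sy{a}) \to \sy{b}$, $\sy{h}(\sy{e}) \to \sy{b}$ and $\sy{e} \to \sy{a}$. Let
$u \to w$ be the first rule, and let $D$ be the parallel step from $u$ to
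$\sy{f}(\sy{b},\sy{b})$. The two overlaps are closed by
\[
w \pto^{\{1,\;2\cdot 1\}} \sy{f}(\sy{b},\sy{h}(\sy{a}))
\qquad\text{and}\qquad
w \pto^{\{1\cdot 1,\;2\}} \sy{f}(\sy{h}(\sy{a}),\sy{b}).
\]
Each of them creates the remaining redex from below. But the left half of the first
and the right half of the second together lead directly to $\sy{f}(\sy{b},\sy{b})$.
\end{example}

The next lemma shows that such a combination always exists.

\begin{lemma}\label{lem:mixing}
Let $\ell \to r \in \cS$, $u = \ell\sigma$ and $w = r\sigma$. Let $D\colon u \cto v$
with $\epsilon \notin \Ent(D)$, and let $O = \Ent(D) \cap \FPos(\ell)$ be non-empty.
Suppose that for each $p \in O$, the critical pair of $\ell \to r$ with the entry step
at $p$ satisfies (I2). Then there is a cascade $w \cto v$ of height at most
$\hgt(D) + 1$.
\end{lemma}

\begin{proof}
For each $p \in O$, Lemma~\ref{lem:instance} and (I2) give a parallel step
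$w \pto^{W_p}_\RR u_p$. We first show:
\begin{quote}
$(*)$\quad No position of $W_p$ is strictly below an entry $p' \notin O$.
\end{quote}
Such a $p'$ lies at or below a variable position $q$ of $\ell$. We cannot have
$q \leq p$, since $p \in \FPos(\ell)$. We cannot have $p < q$, since the entries $p$
and $p'$ are parallel. So $q$ is parallel to $p$. Let $\cp{t}{s}{p}$ be the critical
pair at $p$. By Lemma~\ref{lem:instance}, $t|_q$ is a variable. As
$W_p \subseteq \Pos(t)$, no position of $W_p$ is strictly below $q$, which proves
$(*)$.

For $o \in \Pos(u)$, put $O_o = \{p \in O \mid o \leq p\}$. Call $o$ \emph{open for}
$p \in O$ if no position of $W_p$ is strictly above $o$. Call $o$ \emph{admissible} if
\begin{itemize}
\item no entry of $D$ is strictly above $o$,
\item $o$ is open for at least one $p \in O$, and
\item $o$ is open for every $p \in O_o$.
\end{itemize}
If $o$ is admissible and open for $p$, then $o \in \Pos(u_p)$, and (F1) gives
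$w|_o \pto u_p|_o$. The root is admissible. It therefore suffices to construct, for
every admissible $o$, a cascade $w|_o \cto v|_o$ of height at most $\hgt(D) + 1$. We do
so by induction on the size of $u|_o$.

\begin{enumerate}
\item \emph{$O_o$ is empty.} Choose $p \in O$ for which $o$ is open. Neither $p < o$
nor $o \leq p$ holds, so $p$ is parallel to $o$ and $u_p|_o = u|_o$. Thus
$w|_o \pto u|_o$. The steps involved are parallel to $p$, so they use pivots by (I2).
The entries at or below $o$ are outside $O$, so by $(*)$ none of these steps is
strictly below an entry of $D|_o$. Lemma~\ref{lem:basic}(c) gives the cascade.

\item \emph{$o \in W_p$ for some $p \in O_o$.} Then $w|_o \to^\epsilon u_p|_o$, and
this step uses a pivot because $o \leq p$. The entries of $D/p$ are entries of $D$ or
lie at or below $p$, so none is strictly above $o$. Apply \textsc{Root} to this step
and $(D/p)|_o$.

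\item \emph{$o = p \in O$ and $p \notin W_p$.} Then $w|_p \pto_\RR u_p|_p$, using only
positions of $W_p$ strictly below $p$. If the entry step at $p$ uses a pivot, there are
no such positions by (I2). Then $w|_p = u_p|_p$, and we take $(D/p)|_p$. If it does not
use a pivot, then $u_p|_p = v|_p$, and we use Lemma~\ref{lem:basic}(a).

\item \emph{None of the above holds.} Then $O_o$ is non-empty, and each $p \in O_o$
satisfies $o < p$ and $o \notin W_p$. In particular, $o$ is not an entry. For any such
$p$, the terms $v$, $u$, $u_p$ and $w$ have the same function symbol at $o$; for the
last two this is (F1). Each child $o \cdot i$ has no entry strictly above it and is
open for all $p \in O_o$. Since $O_o$ is non-empty and contains $O_{o \cdot i}$, the
child is admissible. Apply the induction hypothesis to the children and combine the
results by \textsc{Args}.\qedhere
\end{enumerate}
\end{proof}

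\subsection{Projecting a Cascade over a Parallel Step}\label{sub:projection}

\begin{lemma}\label{lem:projection}
Let $D\colon u \cto v$ and $u \pto^E_\cS w$. Then there are a term $v'$ with
$v \to_\cS^* v'$ and a cascade $D'\colon w \cto v'$ with
$\hgt(D') \leq \hgt(D) + 1$.
\end{lemma}

\begin{proof}
Put $h = \hgt(D)$. We use induction on $(h,\,|E|,\,|D|,\,|u|)$, ordered
lexicographically. If $E = \emptyset$, take $D' = D$. Otherwise $u$ is not a variable,
and there are three cases.

\runin{Case 1: $D$ ends with \textsc{Root}}
Let its root step be $u = \ell\sigma \to r\sigma$ with rule $\beta \in \RR$, followed
by $D_0\colon r\sigma \cto v$ of height $h - 1$.

Suppose first that $E \cap \FPos(\ell) = \emptyset$. By (F2), $w = \ell\tau$ with
$r\sigma \pto_\cS r\tau$. If $\beta \notin \PP$, then $v = r\sigma$; we take
$v' = r\tau$ and let $D'$ be the single step $\ell\tau \to r\tau$. If $\beta \in \PP$,
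the induction hypothesis for $D_0$ gives $v \to_\cS^* v'$ and a cascade
$r\tau \cto v'$ of height at most $h$. We put the step $\ell\tau \to r\tau$ in front
of it.

Suppose next that there is some $p \in E \cap \FPos(\ell)$, possibly $p = \epsilon$.
Split the parallel step as $u \to^p_\cS u_1 \pto_\cS^{E \setminus \{p\}} w$. By
Lemma~\ref{lem:instance}, $(u_1, r\sigma)$ is an instance of a critical pair to which
(O) applies. We construct a term $v_1$ with $v \to_\cS^* v_1$ and a cascade
$D_1\colon u_1 \cto v_1$ of height at most $h$.
\begin{itemize}
\item With (O1), we have $r\sigma \pto_\cS u_1$. The induction hypothesis applies to
$D_0$ and this step, since $\hgt(D_0) < h$. It gives $v_1$ and $D_1$ with
$\hgt(D_1) \leq (h-1) + 1$.
\item With (O2), we have $u_1 \to^\epsilon_\PP r\sigma$. Put this step in front of
$D_0$, and let $v_1 = v$.
\item With (O3), we have $\beta \notin \PP$, so $v = r\sigma$ and $u_1 \pto_\RR v$. Let
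$v_1 = v$, and use Lemma~\ref{lem:basic}(a) together with $h \geq 1$.
\end{itemize}
Now $\hgt(D_1) \leq h$ and $|E \setminus \{p\}| < |E|$. So the induction hypothesis
applies to $D_1$ and $u_1 \pto_\cS w$. It gives $v_1 \to_\cS^* v'$ and a cascade
$w \cto v'$ of height at most $h + 1$.

\runin{Case 2: $D$ ends with \textsc{Args} and $\epsilon \notin E$}
Both $D$ and the parallel step split along the arguments of $u$. For each argument, the
first three components of the measure do not increase and the fourth decreases. Apply
the induction hypothesis to each argument and combine the results by \textsc{Args}.

\runin{Case 3: $D$ ends with \textsc{Args} and $E = \{\epsilon\}$}
Let $u = \ell\sigma$ and $w = r\sigma$ with $\ell \to r \in \cS$, and put
$O = \Ent(D) \cap \FPos(\ell)$. As $\epsilon \notin \Ent(D)$, each $p \in O$ determines
an inner pair to which (I) applies.
\begin{itemize}
\item If $O = \emptyset$, Lemma~\ref{lem:basic}(b) gives $v = \ell\tau$ and a cascade
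$w \cto r\tau$ of height at most $h$. Take $v' = r\tau$.
\item If the pair at some $p \in O$ satisfies (I1), then $u_p \to_\cS w$. This is a
parallel step with one position, while $\hgt(D/p) \leq h$ and $|D/p| < |D|$. The
induction hypothesis for $D/p$ and this step gives the claim.
\item Otherwise $O$ is non-empty and all its pairs satisfy (I2). Take $v' = v$ and use
Lemma~\ref{lem:mixing}.\qedhere
\end{itemize}
\end{proof}

\commentbox{The bound $\hgt(D) + 1$ is what drives the induction. With (O1), the
hypothesis is used twice, the second time on a cascade produced by the first. That
cascade may be much larger than $D$, because $\cS$ may duplicate. Its height, however,
is at most that of $D$: the removed root step pays for the one level that the first
use may add.}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
By Lemma~\ref{lem:projection} and induction on the length of the $\cS$-reduction, if
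$u \cto v$ and $u \to_\cS^* w$, then $v \to_\cS^* v'$ and $w \cto v'$ for some $v'$.
With Lemma~\ref{lem:basic}(a) it follows that if $u \to_\RR v$ and $u \to_\cS^* w$,
then $v \to_\cS^* v'$ and $w \to_\RR^* v'$ for some $v'$. Induction on the length of an
$\RR$-reduction from $u$ now gives commutation.
\end{proof}

\section{Relaxing the Condition on Overlays}\label{sec:overlays}

Toyama~\cite{toyama} showed that Huet's theorem needs $t \pto s$ only for inner pairs.
For overlays it suffices that $t \pto v$ and $s \to^* v$ for some $v$. Since
Corollary~\ref{cor:simple} already permits overlays to be closed at any depth, one
might expect the same relaxation to be sound in the reverse direction. It is not. The
system below adapts an example of L\'evy reported in~\cite{huet}.

\begin{proposition}\label{prop:toyama}
There is a finite, left-linear, non-confluent TRS in which $s \to^\epsilon t$ for
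every inner pair, and in which the two sides of every overlay reduce to each other in
at most three steps.
\end{proposition}

\begin{proof}
Take the following rules.
\[
\begin{array}{rcl@{\qquad}rcl@{\qquad}rcl}
\sy{a} & \to & \sy{a}' &
\sy{c} & \to & \sy{f}(\sy{a}',\sy{a}) &
\sy{f}(\sy{a}',x) & \to & \sy{f}(x,x) \\
\sy{f}(\sy{a},\sy{a}) & \to & \sy{c} &
\sy{c} & \to & \sy{f}(\sy{a},\sy{a}') &
\sy{f}(x,\sy{a}') & \to & \sy{f}(x,x) \\[3pt]
\sy{b} & \to & \sy{b}' &
\sy{c} & \to & \sy{g}(\sy{b}',\sy{b}) &
\sy{g}(\sy{b}',x) & \to & \sy{g}(x,x) \\
\sy{g}(\sy{b},\sy{b}) & \to & \sy{c} &
\sy{c} & \to & \sy{g}(\sy{b},\sy{b}') &
\sy{g}(x,\sy{b}') & \to & \sy{g}(x,x)
\end{array}
\]
The inner pairs arise by rewriting one argument of $\sy{f}(\sy{a},\sy{a})$ or
$\sy{g}(\sy{b},\sy{b})$. In each of them $s = \sy{c}$, and one of the four rules for
$\sy{c}$ gives $s \to^\epsilon t$. The only overlays with distinct sides are those
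between these four rules. Each of their right-hand sides reduces to $\sy{c}$ in two
steps, and hence to each of the others in three.

Finally, $\sy{c}$ reduces to both $\sy{f}(\sy{a}',\sy{a}')$ and
$\sy{g}(\sy{b}',\sy{b}')$. Each of these terms reduces only to itself, so the system is
not confluent.
\end{proof}

This system satisfies none of (Q1)--(Q3), so it is not a counterexample to L\'evy's
questions. It shows that a positive answer to any of them must use the bound on the
\emph{length} of the closing reductions for overlays.

\section{Related Work}\label{sec:related}

We distinguish work on L\'evy's problem from work that extends Huet's theorem in its
original direction.

\subsection{The Reverse Direction}

For linear systems, (Q2) and (Q3) imply confluence by Huet's strong closedness
theorem~\cite{huet}. For duplicating systems, the closest work is that of Oyamaguchi
and Ohta~\cite{oo97,oo04}, from which we take the idea of restricting the positions of
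the closing step. In the form given in~\cite{oo04}, their two theorems require,
respectively, that every critical pair $\cp{t}{s}{p}$ satisfies
\begin{itemize}
\item $s \pto^W t$ with $|q| \leq |p|$ for all $q \in W$
(\emph{upside-parallel-closed}), or
\item $s = t$ or $s \to^q t$ with $q$ not strictly below $p$ (\emph{outside-closed}).
\end{itemize}
Both are instances of Corollary~\ref{cor:simple}(b). Lemma~\ref{lem:mixing} is what
allows us to have parallel steps and unbounded depth together. Beyond that, we admit
overlays closed below the root, admit steps strictly below the overlap for inner rules
that are not pivots, and obtain commutation. We claim no novelty for closing a pair by
a root step from $t$ to $s$.

Oyamaguchi and Hirokawa~\cite{oh} give a different partial solution, based on the
subsystem of rules that close the critical pairs. Hirokawa et al.~\cite{hnoo} reduce
confluence to that of such a subsystem, provided its duplicating rules terminate
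relative to the whole system. They allow longer closing reductions than we do, whereas
we need no termination hypothesis (cf.\ Ex.~\ref{ex:running}).

\subsection{The Original Direction}

Huet's theorem was extended to commutation and weaker overlay conditions by
Toyama~\cite{toyama}, to developments by van Oostrom~\cite{oostrom}, to parallel
critical pairs by Gramlich~\cite{gramlich}, and to simultaneous critical pairs by
Okui~\cite{okui}; see~\cite{sh} for a recent account. Like these works, we look for a
relation between $\to$ and $\to^*$ that is preserved under projection. They use
parallel steps or developments, which cannot contract created redexes. Cascades can.
They are a restricted form of the outside-in reductions of Huet and
L\'evy~\cite{hl}, defined inductively in the style of Takahashi~\cite{takahashi}.

\section{Directions for Future Work}\label{sec:future}

Thm.~\ref{thm:main} says what a counterexample to (Q1) would have to contain. Fix a
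closing step for each inner pair of a left-linear reverse parallel closed system. Let
$\PP$ consist of the rules used in these steps at positions not strictly below the
overlap. If the system is not confluent, then (I2) fails for some pair. So some rule of
$\PP$ is itself the inner rule of an inner pair that is closed strictly inside its
result.

Handling this case seems to call for reductions in which inner steps prepare a later
outer step. We do not know a measure on such reductions that grows by at most one
under projection. It would also be useful to allow a parallel step in (I1), since
Huet's theorem would then be the case $\PP = \emptyset$ of Thm.~\ref{thm:main}.

\section{Conclusions}\label{sec:conclusion}

We have proved a commutation theorem for left-linear systems whose critical pairs may
be closed from the outer reduct. It answers (Q1) and (Q2) positively for all systems
whose inner pairs can be closed without rewriting strictly below the overlap, and for
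further systems through the choice of pivots. It also covers a corresponding part of
(Q3). On the negative side, the reverse of Toyama's theorem is false. The case
described in \S\,\ref{sec:future} is not resolved, and with it L\'evy's problem in its
full generality remains open.

\appendix

\section{A System Beyond the Reach of Cascades}\label{app:limit}

The following system satisfies (Q2), yet the conclusion of
Lemma~\ref{lem:projection} fails for it with $\cS = \RR$, for every choice of pivots.
Write $m$ for $\sy{h}(\sy{e})$ and $m'$ for $\sy{h}(\sy{e}')$.
\[
\begin{array}{rrcl@{\qquad\qquad}rrcl}
(1) & \sy{e}' & \to & \sy{e} &
(6) & \sy{f}(\sy{b},m) & \to & \sy{f}(m,\sy{b}) \\
(2) & m & \to & \sy{b} &
(7) & \sy{f}(m,\sy{b}) & \to & \sy{f}(\sy{b},m) \\
(3) & \sy{f}(m,m) & \to & \sy{c} &
(8) & \sy{f}(\sy{b},m') & \to & \sy{f}(m,\sy{b}) \\
(4) & \sy{c} & \to & \sy{f}(\sy{b},m) &
(9) & \sy{k}(\sy{c}) & \to & \sy{k}(\sy{f}(\sy{b},m')) \\
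(5) & \sy{c} & \to & \sy{f}(m,\sy{b}) &
(10) & \sy{k}(\sy{f}(\sy{b},x)) & \to & \sy{k}(\sy{f}(x,\sy{b}))
\end{array}
\]
The table lists every critical pair with $s \neq t$, and a rule that gives $s \to t$.
\[
\begin{array}{l|cccccccccc}
\text{outer rule}   & 3 & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 9 & 10 \\
\text{inner rule}   & 2 & 2 & 5 & 4 & 2 & 2 & 1 & 4 & 5 & 8 \\
\text{position}     & 1 & 2 & \epsilon & \epsilon & 2 & 1 & 2{\cdot}1 & 1 & 1 & 1 \\ \hline
\text{closing rule} & 4 & 5 & 6 & 7 & 2 & 2 & 7 & 1 & 8 & 1
\end{array}
\]
Let $u = \sy{k}(\sy{f}(m,m))$ and $v = \sy{k}(\sy{f}(\sy{b},\sy{b}))$. Then
$u \pto v$, and $v$ reduces only to itself. On the other hand,
\[
u \to \sy{k}(\sy{c}) \to \sy{k}(\sy{f}(\sy{b},m')) \to \sy{k}(\sy{f}(m',\sy{b})).
\]
The only redex of the last term is $\sy{e}'$. A cascade from this term therefore ends
in the term itself or in $\sy{k}(\sy{f}(m,\sy{b}))$, and never in $v$. The system is
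nevertheless confluent, since it is linear and strongly closed~\cite{huet}. It marks a
limit of our method and does not refute any of L\'evy's conditions.

\end{document}
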